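\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\acc}{\operatorname{acc}}

\title{Testing Hypergraph Properties with Fewer than $1/\eps^2$ Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testing whether a $q$-uniform hypergraph has an independent set of size $\rho n$ takes $\widetilde\Theta(1/\eps^2)$ sampled vertices (Grigorescu, Nasa and Seth, 2026), while hereditary properties such as colorability take only $\widetilde O(1/\eps)$. We show that the first bound is an instance of a general law. Every hypergraph property with a size-oblivious tester that uses $o(1/\eps^2)$ samples is equivalent, up to changing $o(n^q)$ edges, to a hereditary property, and that property has a one-sided error tester with polynomial sample complexity. It follows that every partition property has sample complexity either $\widetilde O(1/\eps)$ or $\Omega(1/\eps^2)$.

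We then turn to the question of Goldreich and Ron of which graph properties are testable with $\widetilde O(1/\eps)$ non-adaptive queries. We answer it for all properties except those approximately satisfied by every split graph. Up to equivalence, the answer is the finite unions of blow-up classes, and the remaining properties need $\Omega(1/\eps^{4/3})$ queries. The exponents $2$ and $4/3$ are both optimal.
\end{abstract}

\section{Introduction}

A property tester decides, from a small random piece of a large hypergraph, whether the hypergraph has a property or is far from having it. In this work we ask what a property must look like if the piece can be very small. Fix $q\ge2$, and call a $q$-uniform hypergraph a \emph{$q$-graph}. A \emph{property} $\cP$ is a class of $q$-graphs that is closed under isomorphism and has arbitrarily large members. It is \emph{hereditary} if it is closed under deleting vertices. An $n$-vertex $q$-graph is \emph{$\eps$-far} from $\cP$ if at least $\eps n^q$ edges must be added or removed to obtain a member of $\cP$, and is \emph{$\eps$-close} otherwise. Implicit constants may depend on $q$ and $\cP$.

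An \emph{$\eps$-tester} with sample complexity $s\ge1$ draws a uniformly random sequence of $s$ distinct vertices and applies a randomized decision rule to the labelled $q$-graph they induce. On inputs with at least some number $n_0$ of vertices, it must accept members of $\cP$ with probability at least $2/3$, and accept $\eps$-far inputs with probability at most $1/3$. It has \emph{one-sided error} if it always accepts members of $\cP$. We write $s_\cP(\eps)$ for the least sample complexity of an $\eps$-tester. As in \cite{AS08}, all testers in this paper are \emph{size-oblivious}: the rule may depend on $\eps$ but not on $n$.\footnote{Some such convention is needed for our structural statements. A tester that knows $n$ can test one property when $n$ is even and an unrelated one when $n$ is odd.}

The partition problems introduced by Goldreich, Goldwasser and Ron \cite{GGR98} whose sample complexity is now known fall into two groups. Colorability and satisfiability need only $\widetilde O(1/\eps)$ samples \cite{AK02,Soh12,BS24}. Having an independent set of size $\rho n$ needs $\widetilde\Theta(1/\eps^2)$. For graphs this is due to Feige, Langberg and Schechtman \cite{FLS04} and Blais and Seth \cite{BS25}, and for hypergraphs to Langberg \cite{Lan04} and Grigorescu, Nasa and Seth \cite{GNS26}. Estimating the maximum cut has recently joined the second group \cite{BK26,BW26}. The problems in the first group are hereditary and those in the second are not.

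The general theory does not explain this pattern. It characterizes the testable properties \cite{AFNS09,JKKO17}, and the graph properties testable with one-sided error \cite{AS08}, the latter also quantitatively in terms of containers \cite{CSY26}. However, to our knowledge the only lower bound known for all non-trivial properties is $\Omega(1/\eps)$ \cite{Fis24}, and each $\Omega(1/\eps^2)$ bound has been proved by a calculation for the property at hand. This raises a basic question: can a property that is not hereditary be easier to test than the independent set property?

There is a related question about queries. A \emph{non-adaptive} tester for a graph property reads only some pairs of its sample, which it chooses before seeing the input. Let $Q_\cP(\eps)$ be the least number of pairs that suffices. Goldreich and Ron \cite{GR11} began the study of the lowest class in this model, the properties with $Q_\cP(\eps)=\widetilde O(1/\eps)$, and raised the problem of characterizing it. They showed that it contains the property of being a disjoint union of at most $c$ cliques, while allowing any number of cliques raises the complexity to $\widetilde\Theta(1/\eps^{4/3})$. Avigad and Goldreich \cite{AG11} showed that it contains the property of being a blow-up of a fixed graph.

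\subsection{Our Results}

Testers cannot detect changes to $o(n^q)$ edges. We therefore call two properties \emph{equivalent} if, for every $\gamma>0$, every sufficiently large member of either one is $\gamma$-close to the other. This is the notion of indistinguishability from \cite{AFKS00}. Our main theorem answers the first question in the negative.

\begin{restatable}{theorem}{mainThm}\label{thm:main}
Let $\cP$ be any property of $q$-graphs with $\liminf_{\eps\to0}\eps^2s_\cP(\eps)=0$. Then $\cP$ is equivalent to a hereditary property $\cH$. Moreover, for every $\eps>0$, the algorithm that samples $30\,s_\cP(\eps/2)^2$ vertices and accepts if they induce a member of $\cH$ is a one-sided error $\eps$-tester for $\cH$.
\end{restatable}

Thus every property that is not equivalent to a hereditary one has sample complexity $\Omega(1/\eps^2)$. The same bound holds for adaptive queries, because $Q$ queries involve at most $qQ$ vertices and these can be drawn at random in advance \cite{GT03}. The threshold is sharp: having at most half of the possible edges is testable with $O(1/\eps^2)$ samples. Combined with \cite{GNS26}, the theorem says that the independent set property has the smallest exponent possible for a non-hereditary property, in every uniformity.

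We next apply Theorem~\ref{thm:main} to partition properties. Given a partition of the vertices into $k$ possibly empty parts, the \emph{type} of a $q$-set is the multiset of parts containing its vertices. The \emph{profile} of the partition lists the size of each part and the number of edges of each type. A \emph{partition property} is given by a fixed $k$ and, for each $n$, a set of allowed profiles; its members are the $q$-graphs having a partition with an allowed profile. This covers the classes studied in \cite{GGR98,FMS10,NR18}. A \emph{pattern} $M$ assigns $0$, $1$ or $*$ to each type. The \emph{pattern class} $\cP_M$ consists of the $q$-graphs with a partition in which all $q$-sets of a type marked $1$ are edges and no $q$-set of a type marked $0$ is an edge.

\begin{restatable}{theorem}{partitionThm}\label{thm:partition}
Let $\cP$ be a partition property of $q$-graphs. If $\cP$ is equivalent to a finite union of pattern classes, then $s_\cP(\eps)=\widetilde O(1/\eps)$. Otherwise $s_\cP(\eps)=\Omega(1/\eps^2)$.
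\end{restatable}

The upper bound here is due to Blais and Seth \cite{BS24}; the new part is that every other partition property is quadratically harder. The closest earlier result is that of Nakar and Ron \cite{NR18}, who determined which graph partition properties can be tested efficiently with one-sided error.

Our last theorem concerns the lowest query class. For graphs, a pattern without $*$ is a symmetric $0/1$ matrix $M$, and we then call $\cP_M$ a \emph{blow-up class}. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

\begin{restatable}{theorem}{queryThm}\label{thm:query}
Let $\cP$ be a graph property such that, for some $\gamma>0$, there are arbitrarily large split graphs that are $\gamma$-far from $\cP$. If $\cP$ is equivalent to a finite union of blow-up classes, then $Q_\cP(\eps)=\widetilde O(1/\eps)$. Otherwise $Q_\cP(\eps)=\Omega(1/\eps^{4/3})$.
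\end{restatable}

So in this range the examples of \cite{GR11,AG11} are essentially the only ones, and no property has an exponent strictly between $1$ and $4/3$. Disjoint unions of cliques show that $4/3$ is optimal. A hereditary property meets the hypothesis as soon as it excludes one split graph; cographs, threshold graphs and interval graphs are examples. We do not classify the properties that fail the hypothesis, although Remark~\ref{rem:split} shows that those in the lowest class are very restricted.

\subsection{Overview of Techniques}

\subsubsection{The Two-Point Argument}
The lower bounds of \cite{FLS04,Lan04} shrink a planted independent set by a $\Theta(\eps)$ fraction of the vertices. A sample of size $o(1/\eps^2)$ cannot notice this, and a calculation shows that the new hypergraph is $\eps$-far from the property. For an arbitrary property the calculation is not available. The distance to $\cP$ may grow very slowly near a given member, and we do not know which member to perturb.

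\subsubsection{Using the Tester to Repair the Input}
We run the argument in reverse. Take $H\in\cP$ and a vertex set $U$, and delete a small random part of the complement of $U$. If the step is of order $1/\sqrt s$, the tester does not notice it. Its own soundness then guarantees that $\eps n^q$ edge changes bring us back into $\cP$. We make these changes and repeat. After $O(\sqrt s)$ steps only $U$ is left, and the total cost is $O(\eps\sqrt s)\,n^q$. This cost vanishes precisely when $s=o(1/\eps^2)$.

\subsubsection{First Challenge: Small Induced Subgraphs}
This argument only controls induced subgraphs of linear size. That is weaker than being hereditary, as the class of quasirandom graphs shows. We close the gap with the familiar fact that a sample cannot tell a large hypergraph from its blow-ups (compare \cite{GT03,AS08,LS10}). In a blow-up, each bounded set of vertices has become a set of linear size, so we can delete everything else.

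\subsubsection{Second Challenge: Hard Instances for an Unknown Property}
For Theorem~\ref{thm:query} we have to build hard instances knowing only that the property is not a finite union of blow-up classes. Theorem~\ref{thm:main} and Ramsey's theorem give members that consist of $\Theta(1/\eps)$ identical blocks. With $o(1/\eps^{4/3})$ non-adaptive queries, the queries inside each block form a star, so they reveal only degrees. We can then hide a forbidden subgraph in many blocks without changing the degree distribution. This extends the comparison of cliques with bicliques in \cite{GR11}.

\section{New Deletion Lemma}

In this section we prove the lemma behind all three theorems. Once a tester with sample complexity $s$ is fixed, $\acc(H)$ denotes its acceptance probability on $H$. This is defined whenever $H$ has at least $s$ vertices. We will often use the following form of soundness:
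\begin{equation}\label{eq:sound}
\text{if $|V(H)|\ge n_0$ and $\acc(H)>1/3$, then $H$ is $\eps$-close to $\cP$.}
\end{equation}

\subsection{What a Sample Cannot See}

Let $H$ be a $q$-graph and let $B$ be a $q$-graph on $V(H)\times[b]$. The sets $\{v\}\times[b]$ are the \emph{classes} of $B$. A $q$-set that meets $q$ different classes is a \emph{fault} if exactly one of it and its projection to $V(H)$ is an edge. We call $B$ a \emph{$(b,\gamma)$-blow-up} of $H$ if it has at most $\gamma b^q$ faults, and a \emph{$b$-blow-up} if it has none. There is no condition on $q$-sets that meet a class twice.

\begin{proposition}[Blow-Ups]\label{prop:blowup}
Fix an $\eps$-tester for $\cP$ with sample complexity $s$, and let $H$ have $m\ge10s^2$ vertices.
\begin{enumerate}[(i)]
\item Every $(b,\gamma)$-blow-up $B$ of $H$ satisfies $|\acc(B)-\acc(H)|\le1/10+\gamma$.
\item If $H\in\cP$ and $m\ge n_0$, then $\cP$ contains a $(b,\eps m^q)$-blow-up of $H$ for every $b$.
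\end{enumerate}
\end{proposition}

\begin{proof}
Two vertices of a sample from $B$ share a class with probability at most $s^2/m\le1/10$. Given that this does not happen, the sample projects to a uniform sample from $H$. Each fault is contained in the sample with probability at most $(s/(mb))^q\le b^{-q}$. This proves (i). For (ii), any $b$-blow-up of $H$ is accepted with probability at least $2/3-1/10$, so by \eqref{eq:sound} it becomes a member of $\cP$ after fewer than $\eps(mb)^q$ changes.
\end{proof}

The next proposition is the standard Hellinger bound for biased coins.

\begin{proposition}[Biased Coins]\label{prop:coins}
For $\phi\in[0,\pi/2]$, let $p_\phi$ be the distribution of $s$ independent bits, each equal to $1$ with probability $\cos^2\phi$. The total variation distance between $p_\phi$ and $p_{\phi'}$ is at most $\sqrt s\,|\phi-\phi'|$.
\end{proposition}

\begin{proof}
Let $\alpha=\sum_x\sqrt{p_\phi(x)p_{\phi'}(x)}=\cos^s(\phi-\phi')$. By the Cauchy--Schwarz inequality the distance is at most $\frac12\sqrt{(2-2\alpha)(2+2\alpha)}=\sqrt{1-\alpha^2}$, and $1-\alpha^2\le s\sin^2(\phi-\phi')$.
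\end{proof}

\subsection{Proof of the New Deletion Lemma}

\begin{lemma}[New Deletion Lemma]\label{lem:deletion}
Suppose that $\cP$ has an $\eps$-tester with sample complexity $s$. Let $H\in\cP$ have $n$ vertices, and let $U\subseteq V(H)$ satisfy $|U|\ge\max\{n_0,400s^2\}$. Then $H[U]$ can be turned into a member of $\cP$ by adding and removing at most $33\,\eps\sqrt s\,n^q$ edges.
\end{lemma}

\begin{proof}
Let $u=|U|$ and $\Delta=1/(10\sqrt s)$. For each integer $m\ge u$ put
\[
\phi(m)=\arctan\sqrt{(m-u)/u},\qquad\text{so that}\qquad\cos^2\phi(m)=u/m.
\]
The function $\phi$ is increasing, takes values in $[0,\pi/2)$, and satisfies $\phi(m+1)-\phi(m)\le u^{-1/2}\le\Delta/2$. Set $m_0=n$. As long as $m_{t-1}>u$, let $m_t$ be the least integer $m\ge u$ with $\phi(m)\ge\phi(m_{t-1})-\Delta$. Each step other than the last lowers $\phi$ by at least $\Delta/2$. Hence $m_T=u$ for some $T\le\pi/\Delta+1\le33\sqrt s$.

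We construct $q$-graphs $H=H_0,H_1,\dots,H_T$ in $\cP$, on vertex sets $V_0\supseteq V_1\supseteq\dots\supseteq V_T=U$ with $|V_t|=m_t$, such that $H_t$ and $H_{t-1}[V_t]$ differ in at most $\eps n^q$ edges. The lemma then follows by restricting to $U$ and adding up the differences.

Suppose $H_{t-1}$ has been constructed. Choose $W$ uniformly among the sets of size $m_t$ with $U\subseteq W\subseteq V_{t-1}$. We compare two random sequences of $s$ distinct vertices: a uniform one from $V_{t-1}$, and a uniform one from the random set $W$. Record, for each sequence, which positions lie in $U$. Given this record the two sequences have the same distribution. Indeed, in both cases the recorded positions hold a uniform sequence of distinct vertices of $U$, and the other positions hold an independent uniform sequence of distinct vertices of $V_{t-1}\setminus U$.

It therefore suffices to compare the records. If we sampled with replacement, they would have distributions $p_{\phi(m_{t-1})}$ and $p_{\phi(m_t)}$. Sampling without replacement changes each distribution by at most $s^2/(2u)$. By Proposition~\ref{prop:coins}, the two sequences are at total variation distance at most $\sqrt s\,\Delta+s^2/u<1/5$. Consequently
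\[
\mathbb E_W\bigl[\acc(H_{t-1}[W])\bigr]\ge\acc(H_{t-1})-\tfrac15\ge\tfrac23-\tfrac15>\tfrac13.
\]
Let $V_t$ be a choice of $W$ with $\acc(H_{t-1}[W])>1/3$. By \eqref{eq:sound}, some $H_t\in\cP$ on $V_t$ differs from $H_{t-1}[V_t]$ in fewer than $\eps m_t^q\le\eps n^q$ edges.
\end{proof}

\begin{remark}
The lemma gives explicit lower bounds. Suppose that arbitrarily large members of $\cP$ have an induced subgraph, on at least a $\theta$ fraction of their vertices, that is $\gamma$-far from $\cP$. Then
\[
s_\cP(\eps)\ge\left(\frac{\gamma\theta^q}{33\eps}\right)^2\qquad\text{for every }\eps>0.
\]
For the $\rho$-independent set property with $\rho\le1/2$, plant an independent set in a complete $q$-graph and let $U$ be its complement. This gives $\Omega(\rho^{2q}/\eps^2)$, which for fixed $q$ is within a factor $O(1/\rho)$ of the bound in \cite{Lan04}.
\end{remark}

\section{Lower Bound on Sample Complexity}

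Let $t(F,H)$ be the probability that a uniformly random sequence of $|V(F)|$ distinct vertices of $H$ induces the labelled $q$-graph $F$. Given $\cP$, we define
\[
\cH=\bigl\{F:\ \text{there is $\beta>0$ such that $t(F,H)\ge\beta$ for arbitrarily large $H\in\cP$}\bigr\}.
\]
This class is hereditary, since deleting a vertex of $F$ cannot decrease $t(F,H)$. We find members of $\cH$ with the following observation.

\begin{proposition}[Sampling from Classes]\label{prop:classes}
Fix $f,r\ge1$ and a set $\mathcal F$ of $q$-graphs on $[f]\times[r]$. Suppose that for arbitrarily large $b$ there is $B\in\cP$ on $[f]\times[b]$ such that choosing $r$ distinct random vertices from each class yields a member of $\mathcal F$ with probability at least $1/2$. Then $\mathcal F$ contains a member of $\cH$.
\end{proposition}

\begin{proof}
The choice is a uniform sequence of $fr$ distinct vertices, conditioned on an event of probability $(1-o(1))f^{-fr}$. So $\sum_{F\in\mathcal F}t(F,B)$ is bounded away from zero, and $\mathcal F$ is finite.
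\end{proof}

\begin{lemma}\label{lem:members}
Suppose that $\liminf_{\eps\to0}\eps^2s_\cP(\eps)=0$, and let $F\in\cH$.
\begin{enumerate}[(i)]
\item For every $\gamma>0$ and all sufficiently large $b$, some $(b,\gamma)$-blow-up of $F$ lies in $\cP$.
\item For every $r$, some $r$-blow-up of $F$ lies in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives an $\eps$-tester for every $\eps>0$. Let $f=|V(F)|$, let $\beta$ be as in the definition of $\cH$, and set $\eps=\gamma\beta/(2f^q)$. Fix $H\in\cP$ with $t(F,H)\ge\beta$ that is large enough for Proposition~\ref{prop:blowup}(ii), and let $m=|V(H)|$. For every $b$, there is a $(b,\eps m^q)$-blow-up $B\in\cP$ of $H$.

Let $X$ be a uniformly random sequence of $f$ distinct vertices of $H$. Each fault of $B$ lies inside $X\times[b]$ with probability at most $(f/m)^q$, so the expected number of faults there is at most $\eps f^qb^q$. Since $X$ induces $F$ with probability at least $\beta$, some $X$ inducing $F$ contains at most $\eps f^qb^q/\beta=\gamma b^q/2$ faults. Put $U=X\times[b]$. Then $B[U]$ is a $(b,\gamma/2)$-blow-up of $F$.

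The number $m$ does not depend on $b$. By hypothesis we can choose $\eps'$ with
\[
33\,\eps'\sqrt{s_\cP(\eps')}\;m^q\le\gamma/2.
\]
For all large $b$, Lemma~\ref{lem:deletion} applies to $B$ and $U$ with the $\eps'$-tester. It turns $B[U]$ into a member of $\cP$ with at most $\gamma b^q/2$ changes. This proves (i).

For (ii), apply (i) with $\gamma=1/(2r^q)$ and choose $r$ random vertices from each class. The chosen set contains a fault with probability at most $\gamma b^q(r/b)^q=1/2$. Now use Proposition~\ref{prop:classes}.
\end{proof}

\mainThm*

\begin{proof}
Let $\cH$ be the class defined above. Fix $\eps>0$ and an $\eps$-tester for $\cP$ with sample complexity $s=s_\cP(\eps)$.

\smallskip\noindent\emph{Large members of $\cP$ are close to $\cH$.}
Let $H\in\cP$ have $m\ge\max\{n_0,10s^2\}$ vertices. By Proposition~\ref{prop:blowup}(ii), $\cP$ contains a $(b,\eps m^q)$-blow-up of $H$ for every $b$. Choose one random vertex from each class. The resulting $q$-graph differs from $H$ in at most $\eps m^q$ edges in expectation, and so in at most $2\eps m^q$ edges with probability at least $1/2$. By Proposition~\ref{prop:classes}, some member of $\cH$ differs from $H$ in at most $2\eps m^q$ edges.

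\smallskip\noindent\emph{Large members of $\cH$ are close to $\cP$.}
Let $F\in\cH$ have at least $10s^2$ vertices. Lemma~\ref{lem:members}(i) and Proposition~\ref{prop:blowup}(i) give $\acc(F)\ge2/3-1/10-\gamma$ for every $\gamma>0$. Hence
\begin{equation}\label{eq:acceptH}
\acc(F)\ge17/30.
\end{equation}
If $F$ also has at least $n_0$ vertices, it is $\eps$-close to $\cP$ by \eqref{eq:sound}. As $\eps$ was arbitrary, $\cP$ and $\cH$ are equivalent.

\smallskip\noindent\emph{The one-sided tester.}
Since $\cH$ is hereditary, its members are always accepted. Let $G$ be large and $2\eps$-far from $\cH$. By equivalence $G$ is $\eps$-far from $\cP$. For a uniformly random set $S$ of $10s^2$ vertices, \eqref{eq:acceptH} gives
\[
\tfrac13\ge\acc(G)=\mathbb E\bigl[\acc(G[S])\bigr]\ge\tfrac{17}{30}\Pr\bigl[G[S]\in\cH\bigr].
\]
So $G[S]\in\cH$ with probability at most $10/17$. A sample of size $30s^2$ consists of three such samples, which are independent up to an error that vanishes as $|V(G)|\to\infty$. It lies in $\cH$ with probability at most $(10/17)^3+o(1)<1/3$. Replacing $\eps$ by $\eps/2$ completes the proof.
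\end{proof}

For the upper bounds in Theorems~\ref{thm:partition} and~\ref{thm:query}, note that a one-sided error $(\eps/2)$-tester for a property is an $\eps$-tester for every equivalent property. We also use the following result.

\begin{lemma}[Blais and Seth {\cite[Theorem 1]{BS24}}]\label{lem:sat}
Consider a constraint satisfaction problem with $n$ variables, an alphabet of size $k$, and one constraint on each set of $q$ variables. If every assignment violates at least $\eps\binom nq$ constraints, then the constraints spanned by $\widetilde O(kq^3/\eps)$ random variables are unsatisfiable with probability at least $2/3$.
\end{lemma}

\partitionThm*

\begin{proof}
Membership in $\cP_M$ is a constraint satisfaction problem: the variables are the vertices, their values are the parts, and each $q$-set must receive a type that $M$ permits for it. The violated constraints are exactly the $q$-sets that have to be changed. So Lemma~\ref{lem:sat} gives a one-sided error tester for $\cP_M$ with $\widetilde O(1/\eps)$ samples. A constant number of repetitions handles a finite union.

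For the other direction, suppose that $s_\cP(\eps)$ is not $\Omega(1/\eps^2)$. By Theorem~\ref{thm:main}, $\cP$ is equivalent to $\cH$. There are finitely many patterns on subsets of $[k]$, so it suffices to find, for each $F\in\cH$, such a pattern $M$ with $F\in\cP_M\subseteq\cH$.

Take $H_1,H_2,\ldots\in\cP$ of growing size with $t(F,H_j)\ge\beta>0$, and fix a partition of each with an allowed profile. Pass to a subsequence along which the relative size of each part $a$ converges to some $\alpha_a$, and let $A=\{a:\alpha_a>0\}$. Pass to a further subsequence along which, for each type $\tau$ over $A$, the fraction of $q$-sets of type $\tau$ that are edges converges to some $d_\tau$. Define a pattern on $A$ by $M(\tau)=d_\tau$ if $d_\tau\in\{0,1\}$, and $M(\tau)=*$ otherwise.

A sample of $|V(F)|$ vertices from $H_j$ induces a member of $\cP_M$ with probability tending to $1$. Hence $F\in\cP_M$. Now let $F'\in\cP_M$. For each type, redistribute the edges of $H_j$ of that type uniformly at random among the $q$-sets of that type. The profile is unchanged, so the resulting $q$-graph $H'_j$ lies in $\cP$. Fix a partition witnessing $F'\in\cP_M$. The probability that a sample from $H'_j$ falls into the prescribed parts and induces $F'$ tends to a product of factors $\alpha_a$, $d_\tau$ and $1-d_\tau$. Each of these factors is positive, by the definition of $M$. So $\mathbb E[t(F',H'_j)]$ is bounded away from zero, and $F'\in\cH$.
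\end{proof}

\section{Lower Bound on Non-Adaptive Query Complexity}

In this section $q=2$. We prove the lower bound in Theorem~\ref{thm:query} and defer the upper bound to Appendix~\ref{app:upper}.

\subsection{Unavoidable Families}

For $x,y\in\{0,1\}$, an \emph{$(x,y)$-graph} is a graph with a partition into two \emph{sides} $A$ and $B$, such that all pairs inside $A$ have adjacency $x$ and all pairs inside $B$ have adjacency $y$. The split graphs are the $(x,y)$-graphs with $x\ne y$. An $(x,y)$-graph is \emph{matched} if the edges between its sides form a disjoint union of bicliques. It is \emph{nested} if the neighborhoods in $B$ of the vertices of $A$ form a chain under inclusion.

\begin{lemma}\label{lem:families}
Let $\cH$ be a hereditary graph property that excludes some split graph, and in which every member has an $r$-blow-up in $\cH$ for every $r$. If $\cH$ is not a finite union of blow-up classes, then, possibly after complementing all graphs, one of the following holds.
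\begin{enumerate}[(a)]
\item $\cH$ contains all disjoint unions of cliques, or all disjoint unions of bicliques.
\item For some $x,y$, it contains all matched $(x,y)$-graphs but not all $(x,y)$-graphs.
\item For some $x,y$, it contains all nested $(x,y)$-graphs but not all $(x,y)$-graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in\cH$. By Ramsey's theorem, $F$ has arbitrarily large blow-ups in $\cH$ in which every class is a clique or an independent set. Some choice of these alternatives occurs infinitely often. Writing this choice on the diagonal of the adjacency matrix of $F$ gives a matrix $M$ with $F\in\cP_M\subseteq\cH$. Deleting a repeated row, together with its column, does not change $\cP_M$. So $\cH$ is a union of classes $\cP_M$ in which $M$ has distinct rows. The union is not finite, so these matrices have unbounded size.

We now use a known Ramsey argument for matrices \cite{DOOV96}. Let $M$ have at least $2^\ell$ distinct rows, and let $R_0$ be the set of its rows. For $i=1,\dots,\ell$, choose a column $b_i$ that is not constant on $R_{i-1}$. It divides $R_{i-1}$ into two parts; let $R_i$ be a largest one and choose $a_i$ in the other. Then $M(a_j,b_i)=1-M(a_i,b_i)$ for all $j>i$. By Ramsey's theorem we may pass to a subsequence, whose length tends to infinity with $\ell$, on which there are constants such that for all $i<j$,
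\begin{align*}
M(a_i,a_j)&=x, & M(a_i,a_i)&=x', & M(b_i,b_j)&=y, & M(b_i,b_i)&=y',\\
M(a_j,b_i)&=z, & M(a_i,b_i)&=1-z, & M(a_i,b_j)&=z'.
\end{align*}
Fix values of the constants that occur for arbitrarily long sequences. Every graph obtained by assigning vertices to the indices $a_i$ and $b_i$, and reading the adjacencies from $M$, lies in $\cH$. This remains true if some $a_i$ equals some $b_j$.

If $x\ne x'$ or $y\ne y'$, then $\cH$ contains all disjoint unions of cliques or all their complements, which gives (a). So assume $x=x'$ and $y=y'$. If $\cH$ contains every $(x,y)$-graph, then $x=y$, because a split graph is excluded. In that case $\cH$ contains all bipartite graphs or all their complements, which again gives (a). Otherwise, complement all graphs if necessary so that $z=0$. If $z'=0$, then $M(a_i,b_j)=1$ exactly when $i=j$, and (b) holds. If $z'=1$, then $M(a_i,b_j)=1$ exactly when $i\le j$, and (c) holds.
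\end{proof}

\subsection{Proof of the Query Lower Bound}

\queryThm*

\begin{proof}[Proof of the lower bound]
Suppose that $\cP$ is not equivalent to a finite union of blow-up classes, and that $\liminf_{\eps\to0}\eps^{4/3}Q_\cP(\eps)=0$. A tester with $Q$ queries needs at most $2Q$ vertices, so Theorem~\ref{thm:main} and Lemma~\ref{lem:members} apply. The class $\cH$ is equivalent to $\cP$. It therefore excludes a split graph and is not a finite union of blow-up classes. Complementing does not affect query complexity, so we may assume that (a), (b) or (c) of Lemma~\ref{lem:families} holds.

Fix a graph $F\notin\cH$, which we take to be an $(x,y)$-graph in cases (b) and (c), and let $r=|V(F)|$. In case (a), let $R$ be the adjacency matrix of $F$. In cases (b) and (c), let $R$ be an $r\times r$ matrix with entries in $\{0,1\}$ that contains the adjacency matrix between the sides of $F$. Write $J$ and $O$ for the $r\times r$ all-one and all-zero matrices. For an $r\times r$ matrix $X$ with entries in $\{0,1\}$, put
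\[
\widehat X=\begin{pmatrix}X&J-X\\J-X&X\end{pmatrix}.
\]
Every row and every column of $\widehat X$ has density exactly $1/2$.

\smallskip\noindent\emph{The two distributions.}
Let $\eps$ be small, let $m=\lfloor1/(128r^2\eps)\rfloor$, and let $n$ be a large multiple of $4rm$. Below, $o(1)$ refers to $n\to\infty$. Divide the vertices into $4rm$ equal \emph{cells}, indexed by a \emph{block} in $[m]$, a \emph{side} in $\{A,B\}$, and a \emph{label} in $[2r]$. Each block independently receives a $2r\times2r$ matrix $N$ indexed by labels.

In case (a), there are no edges between blocks, and two vertices in the same block are adjacent according to the entry of $N$ at their labels. In cases (b) and (c), all pairs inside side $A$ have adjacency $x$ and all pairs inside side $B$ have adjacency $y$. A vertex of side $A$ and a vertex of side $B$ in the same block are adjacent according to $N$, with rows indexed by side $A$. If they lie in blocks $i\ne j$ respectively, they are non-adjacent in case (b), and in case (c) they are adjacent exactly when $i<j$.

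The matrices are chosen as follows.
\begin{itemize}
\item In cases (a) and (b), the \emph{yes} distribution uses $N=\widehat J$, except that it uses $N=\widehat O$ for the biclique alternative in (a). The \emph{no} distribution uses $N=\widehat R$.
\item In case (c), the \emph{yes} distribution uses $\left(\begin{smallmatrix}J&J\\O&O\end{smallmatrix}\right)$ or its transpose, each with probability $1/2$. The \emph{no} distribution uses $\widehat R$ with probability $1/2$, and the all-one and all-zero matrices with probability $1/4$ each.
\end{itemize}
The density of a random row of $N$ has the same law under the two distributions, and so does the density of a random column. In cases (a) and (b) it is always $1/2$. In case (c) it equals $0$, $1/2$ and $1$ with probabilities $1/4$, $1/2$ and $1/4$.

\smallskip\noindent\emph{Distance to the property.}
Every yes instance is, according to the case, a disjoint union of cliques or of bicliques, a matched $(x,y)$-graph, or a nested $(x,y)$-graph. So it lies in $\cH$ and is $o(1)$-close to $\cP$. Any fixed $\eps$-tester for $\cP$ accepts it with probability at least $2/3-o(1)$.

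In a no instance, at least $m/4$ blocks use $\widehat R$, except with probability $e^{-m/8}$. Such a block has $r$ cells for which every choice of one vertex per cell induces $F$. Destroying all these copies requires changing at least $(n/(4rm))^2$ pairs inside the block. Hence at least $n^2/(64r^2m)\ge2\eps n^2$ changes are needed to reach $\cH$, and for large $n$ the instance is $\eps$-far from $\cP$. The tester accepts the no distribution with probability at most $1/3+e^{-m/8}$.

\begin{claim}
If a non-adaptive tester makes $Q\le m^{4/3}/10$ queries, then its acceptance probabilities on the two distributions differ by at most $1/20+o(1)$.
\end{claim}

\noindent\emph{Proof of Claim.}
Fix the queried pairs, and regard them as a graph $\Gamma$ on the positions of the sample. Up to an error $o(1)$, the blocks, sides and labels of the sampled vertices are independent and uniform. The graph $\Gamma$ has at most $Q^2$ pairs of disjoint edges and at most $Q^{3/2}$ triangles. So the probability that some block contains two disjoint edges or a triangle of $\Gamma$ is at most
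\[
\frac{Q^2}{m^3}+\frac{Q^{3/2}}{m^2}<\frac1{20}.
\]
Condition on blocks and sides for which this does not happen. The edges of $\Gamma$ inside each block then form a star, possibly empty. All answers that do not involve a matrix $N$ are now fixed and agree under the two distributions. The remaining answers are independent across blocks.

Within one block, condition further on $N$ and on the label of the center of the star. The leaves have independent uniform labels. So the remaining answers are independent bits whose mean is the density of the center's row or column of $N$. This density has the same law under both distributions, and therefore so do the answers. This proves the claim.

\smallskip
For $m\ge16$ we have $1/3-e^{-m/8}>1/10$, so the claim shows that $Q_\cP(\eps)>m^{4/3}/10$. As $r$ is fixed, this is $\Omega(1/\eps^{4/3})$, contrary to our assumption.
\end{proof}

\begin{remark}\label{rem:split}
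The hypothesis on split graphs was needed only when $x=x'\ne y=y'$ in Lemma~\ref{lem:families}. In the other cases it is enough that $\cH$ excludes some graph. Suppose only that $\cP$ is not equivalent to the class of all graphs and that $Q_\cP(\eps)=o(1/\eps^{4/3})$. We can apply the Ramsey argument separately to the principal submatrices of $M$ with diagonal $0$ and with diagonal $1$, which forces $x'=y'$. The proof above then shows that both submatrices have boundedly many distinct rows. So every member of $\cH$ can be partitioned into two induced subgraphs, each in a blow-up class of bounded order. What remains of the problem of Goldreich and Ron is to determine which restrictions on the edges between these two subgraphs can be tested with $\widetilde O(1/\eps)$ queries.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AFKS00} N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy. Efficient testing of large graphs. \emph{Combinatorica} 20, 2000.
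\bibitem{AFNS09} N.~Alon, E.~Fischer, I.~Newman and A.~Shapira. A combinatorial characterization of the testable graph properties: it's all about regularity. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{AK02} N.~Alon and M.~Krivelevich. Testing $k$-colorability. \emph{SIAM J. Discrete Math.} 15, 2002.
\bibitem{AS08} N.~Alon and A.~Shapira. A characterization of the (natural) graph properties testable with one-sided error. \emph{SIAM J. Comput.} 37, 2008.
\bibitem{AG11} L.~Avigad and O.~Goldreich. Testing graph blow-up. \emph{RANDOM}, 2011.
\bibitem{BW26} X.~Bei and W.~Wu. The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.
\bibitem{BK26} I.~Bender and R.~Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
\bibitem{BS24} E.~Blais and C.~Seth. New graph and hypergraph container lemmas with applications in property testing. \emph{STOC}, 2024. arXiv:2403.18777.
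\bibitem{BS25} E.~Blais and C.~Seth. Testing graph properties with the container method. \emph{SIAM J. Comput.}, 2025.
\bibitem{CSY26} G.~Carenini, C.~Seth and Y.~Yoshida. A quantitative container characterization of one-sided testability. arXiv:2608.01523, 2026.
\bibitem{DOOV96} G.~Ding, B.~Oporowski, J.~Oxley and D.~Vertigan. Unavoidable minors of large 3-connected binary matroids. \emph{J. Combin. Theory Ser. B} 66, 1996.
\bibitem{FLS04} U.~Feige, M.~Langberg and G.~Schechtman. Graphs with tiny vector chromatic numbers and huge chromatic numbers. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{Fis24} E.~Fischer. A basic lower bound for property testing. Preprint, 2024.
\bibitem{FMS10} E.~Fischer, A.~Matsliah and A.~Shapira. Approximate hypergraph partitioning and applications. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{GGR98} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.
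\bibitem{GR11} O.~Goldreich and D.~Ron. Algorithmic aspects of property testing in the dense graphs model. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{GT03} O.~Goldreich and L.~Trevisan. Three theorems regarding testing graph properties. \emph{Random Structures Algorithms} 23, 2003.
\bibitem{GNS26} E.~Grigorescu, S.~Nasa and C.~Seth. Testing the independent set property in hypergraphs. arXiv:2607.13011, 2026.
\bibitem{JKKO17} F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus. A characterization of testable hypergraph properties. arXiv:1707.03303, 2017.
\bibitem{Lan04} M.~Langberg. Testing the independence number of hypergraphs. \emph{RANDOM}, 2004.
\bibitem{LS10} L.~Lov\'asz and B.~Szegedy. Testing properties of graphs and functions. \emph{Israel J. Math.} 178, 2010.
\bibitem{NR18} Y.~Nakar and D.~Ron. On the testability of graph partition properties. \emph{RANDOM}, 2018.
\bibitem{Soh12} C.~Sohler. Almost optimal canonical property testers for satisfiability. \emph{FOCS}, 2012.
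\end{thebibliography}

\appendix

\section{Upper Bound on Non-Adaptive Query Complexity}\label{app:upper}

The next proposition completes the proof of Theorem~\ref{thm:query}. For a matrix with zero diagonal it is the theorem of Avigad and Goldreich \cite{AG11}, and for the identity matrix it is due to Goldreich and Ron \cite{GR11}. We include a proof because we need arbitrary diagonals.

\begin{proposition}
Every finite union of blow-up classes has a non-adaptive one-sided error $\eps$-tester that makes $O(\eps^{-1}\log^5(1/\eps))$ queries.
\end{proposition}

\begin{proof}
Let each matrix in the union have at most $k$ rows. Let $T=2^L$ be the least power of two that is at least $Ck^2\eps^{-1}\log(2k/\eps)$, where $C$ is a large constant, and let $\lambda=100kL$. The \emph{scales} are the numbers $1,2,4,\dots,T$.

\smallskip\noindent\emph{The tester.}
For each scale $b$, sample a set $C_b$ of $\lambda T/b$ vertices, and $k+1$ \emph{groups} of $\lambda b$ vertices each. Fix any linear order on all the groups. The \emph{reference set} of a group $R$ of scale $b$ consists of $C_b$ and all earlier groups whose scale $a$ satisfies $ab\le T$. Query every pair between a group and its reference set. Accept if, for some matrix $M$ in the union, there is a coloring $\varphi$ of the sample by the rows of $M$ that agrees with all the answers. Members of the union are always accepted, and the number of queries is $O(k^2L^2\lambda^2T)$, as claimed.

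For soundness we may treat the sampled vertices as independent, since a repetition has probability $o(1)$ as $n\to\infty$. Write $G(u,v)\in\{0,1\}$ for adjacency, with $G(v,v)=0$. The \emph{signature} of a vertex with respect to a group $R$ is its adjacency vector to the reference set of $R$. A vertex is \emph{represented} in $R$ if some vertex of $R$ has the same signature.

\smallskip\noindent\emph{Two likely events.}
The first event is that every group $R$, of scale $b$ say, either contains more than $k$ signatures or represents all but a $1/b$ fraction of the vertices. Condition on the reference set and reveal $R$ one vertex at a time. While the unrepresented fraction exceeds $1/b$, each vertex brings a new signature with probability more than $1/b$. So the event fails for $R$ with probability at most $\Pr[\operatorname{Bin}(\lambda b,1/b)\le k]\le e^{-\lambda/8}$. It holds for all groups with probability at least $0.99$.

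Call a vertex $u$ \emph{misled} if some vertex $w$, in a group of some scale $b$, agrees with $u$ on $C_b$ although their neighborhoods differ in more than $bn/T$ vertices. For given $u$ and $w$ this has probability at most $e^{-\lambda}$. The groups contain at most $2(k+1)\lambda T$ vertices, so the expected fraction of misled vertices is at most $1/(100T)$. The second event is that this fraction is at most $1/T$. It also has probability at least $0.99$.

\smallskip\noindent\emph{Extending the coloring.}
Suppose that both events hold and that the tester accepts, with matrix $M$ and coloring $\varphi$. We show that $G$ is $\eps$-close to $\cP_M$, which proves soundness. Two vertices of a group with the same color have the same signature, so no group contains more than $k$ signatures. Let $b(v)$ be the least scale at which $v$ is represented in all $k+1$ groups, and let $b(v)=2T$ if there is none. For a uniformly random vertex $v$, the first event gives
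\begin{equation}\label{eq:scale}
\Pr[b(v)=b]\le2(k+1)/b\qquad\text{for }b=1,2,4,\dots,2T.
\end{equation}
If $b(v)\le T$, choose a vertex with the same signature as $v$ in each of the $k+1$ groups of scale $b(v)$. Two of these have the same color. Call these two the \emph{representatives} of $v$, and call their color $\psi(v)$. Color all other vertices arbitrarily.

Let $u\ne v$ satisfy $b(u)b(v)\le T$. Each of $u$ and $v$ has representatives in two groups, so we can choose a representative $w$ of $u$ and a representative $w'$ of $v$ in different groups. By symmetry, assume that the group of $w$ comes first. Then $w$ lies in the reference set of the group of $w'$, and so
\[
G(w,v)=G(w,w')=M(\psi(u),\psi(v)).
\]
Thus the pair $uv$ can disagree with $M$ only if $G(u,v)\ne G(w,v)$. If $u$ is not misled, then for each of its two representatives this happens for at most a $b(u)/T$ fraction of the vertices $v$. By \eqref{eq:scale}, the fraction of pairs that disagree with $M$ is at most
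\[
\sum_{ab>T}\frac{4(k+1)^2}{ab}+2\left(\frac1T+\sum_{b\le T}\frac{2(k+1)}{b}\cdot\frac{2b}{T}\right)=O\!\left(\frac{k^2L}{T}\right),
\]
where $a$ and $b$ range over the powers of two up to $2T$. For large enough $C$ this is less than $\eps$.
\end{proof}

\end{document}
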